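\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\J{{\mathcal{J}}}
\def\sO{{\mathcal{O}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\one{{\mathbf{1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\title[A real-root criterion for klt singularities]
{A real-root criterion for klt singularities\\ associated to cyclic exchange relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
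We prove that the normal $n$-fold defined by the relations
$x_ix_i'=x_{i-1}^a+x_{i+1}^b$, where $i\in\Z/n$ and $a>b\ge 3$, is of klt type
if and only if $t^n-bt^{n-1}+at-1$ has no real root greater than $1$.
The same condition characterizes strongly $F$-regular type and finite
generation of the anticanonical algebra.
\end{abstract}

\maketitle

\section*{Introduction}
On a normal variety $X$ in characteristic zero, the multiplier ideal
$\J(X,\Delta)$ depends on a \textit{boundary}, that is, an effective
$\Q$-divisor $\Delta$ such that $r(K_X+\Delta)$ is Cartier for some $r\ge1$.
Both $\Delta$ and $r$ enter the subadditivity formula of Takagi \cite{Ta2}.
De Fernex and Hacon \cite{dFH} showed that there is a largest ideal among the
$\J(X,\Delta)$. It is trivial exactly when $X$ is \textit{of klt type}, meaning
that $(X,\Delta)$ is klt for some boundary. When $K_X$ is not $\Q$-Cartier, this
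condition involves infinitely many boundaries, and it is hard to decide even for
a variety given by explicit equations.

Hara and Watanabe \cite[Problem 5.3.1]{HW} asked whether klt type is equivalent
to strong $F$-regularity of the reductions modulo large primes. This is known
when $X$ is numerically $\Q$-Gorenstein \cite{dFDTT} and when its anticanonical
algebra is finitely generated \cite{CEMS}. Ajit and Apsley \cite{AA} showed that
klt type is equivalent to a uniform positive lower bound on the $F$-signatures
of the reductions.

We do not solve this problem in general. We solve it, with an exact numerical
criterion, for a family which exists in every dimension at least three and whose
anticanonical algebras are often not finitely generated. Fix integers $n\ge3$
and $a>b\ge3$, read indices modulo $n$, and put
$$x_i'=\frac{x_{i-1}^a+x_{i+1}^b}{x_i},\qquad \chi(t)=t^n-bt^{n-1}+at-1 .$$

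\begin{mainthm}[Theorems \ref{index} and \ref{main}]
Let $k$ be an algebraically closed field of characteristic zero and $X$ be the
normalization of $\Spec k[x_1,\dots,x_n,x_1',\dots,x_n']$. Then $X$ has a log
canonical boundary, and the following conditions are equivalent.
\begin{enumerate}
\item $\chi$ has no real root greater than $1$.
\item $X$ is of klt type.
\item $X$ is of strongly $F$-regular type.
\item $X$ is of dense strongly $F$-regular type.
\item $\bigoplus_{m\ge0}\Gamma(X,\sO_X(-mK_X))$ is finitely generated.
\end{enumerate}
They hold for $(n,a,b)=(3,c^2+1,2c)$ with $c\ge6$, but in this case every klt
pair $(X,\Delta)$ with $r(K_X+\Delta)$ Cartier has
$r\ge\frac16(c/2)^{\lfloor c/2\rfloor}$.
\end{mainthm}

For $n=3$ the threshold in (1) lies near $a=b^2/4$. The criterion has the shape
of the Golod--Shafarevich condition \cite{GS} for an algebra to be
infinite-dimensional, and here it is both necessary and sufficient. By the last
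assertion, the index needed to compute the de Fernex--Hacon multiplier ideal has
no polynomial bound in the degrees of the relations, already for normalizations
of threefolds in $\mathbb A^6$.

The closest earlier results concern $n=3$ and $a=b$, where the relations are
homogeneous and come from a cluster algebra. Using the presentations in
\cite{MM}, Benito, Muller, Rajchgot and Smith \cite{BMRS} showed that the upper
cluster algebra is of strongly $F$-regular type for $a=2$ but not for $a\ge3$.
Speyer \cite{Sp} showed that it is not finitely generated for $a=3$ and generic
coefficients, answering a question of \cite{BFZ}. Both arguments use the grading,
which is lost when $a\ne b$. Exchange relations which do not come from cluster
algebras are studied in \cite{LP}. Inequalities on exponents which suffice for
infinite generation of other three-dimensional rings were found by Kuroda
\cite{Ku}.

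The two directions have separate proofs. In Section 2, a real root produces $n$
monomial valuations, each bounded in terms of its two neighbors, and going
around the cycle gives the obstruction. This mechanism is borrowed from Tartar's
four-point configuration for separately convex functions \cite{Tar}. In Section
3, we prove a valuative analogue of Rossi's local maximum modulus principle
\cite{Ro}. We use it to shrink the set of valuations which could obstruct a klt
boundary, along a real parameter which can increase until it meets a root of
$\chi$.

\section{Preliminaries on $F$-regularity and exchange relations}
In this section, we collect the known results which we need and describe the
canonical divisor of $X$.

\begin{defn}
A normal affine variety $V$ over a perfect field of characteristic $p>0$ is
\textit{strongly $F$-regular} if for every nonzero regular function $f$ there are
$e\ge1$ and an $\sO_V$-linear map $F^e_*\sO_V\to\sO_V$ sending $f$ to $1$.
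A normal affine variety in characteristic zero is of \textit{strongly $F$-regular
type} (resp.\ \textit{dense strongly $F$-regular type}) if it has a model over a
finitely generated $\Z$-algebra whose fibers are strongly $F$-regular at all
closed points of a nonempty open set (resp.\ at a dense set of closed points).
\end{defn}

\begin{thm}\label{known}
Let $V$ be a normal affine variety of klt type over an algebraically closed field
of characteristic zero.
\begin{enumerate}
\item \textup{(\cite[Corollary 3.4]{Ta1})} $V$ is of strongly $F$-regular type.
\item \textup{(\cite{BCHM}, see also \cite{Ko})} For every Weil divisor $D$, the
algebra $\bigoplus_{m\ge0}\Gamma(V,\sO_V(mD))$ is finitely generated.
\end{enumerate}
\end{thm}

From now on, $k$ is a perfect field of any characteristic unless otherwise
stated. Let $T=\Spec k[x_1^{\pm1},\dots,x_n^{\pm1}]$ and let $e_1,\dots,e_n=e_0$
be the standard basis of $\R^n$. Write $|w|=\sum_iw_i$ and $\one=\sum_ie_i$. For
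$g\in k[T]$, let $\Supp g\subset\Z^n$ be the set of its exponents. The
\textit{monomial valuation} of weight $w\in\R^n$ is
$$v_w(g)=\min\{\langle u,w\rangle : u\in\Supp g\}.$$
Note that $v_{w+w'}(g)\ge v_w(g)+v_{w'}(g)$. Put
$$\xi_i=ae_{i-1}-be_{i+1},\qquad y_i=x^{\xi_i}=x_{i-1}^a/x_{i+1}^b,\qquad
\tau_i(w)=\langle\xi_i,w\rangle .$$
The $\xi_i$ are linearly independent, because a relation $\sum c_i\xi_i=0$ gives
$ac_{j+1}=bc_{j-1}$ for all $j$.

Let $X=\Spec A$, where $A$ is the normalization of
$k[x_1,\dots,x_n,x_1',\dots,x_n']$, and put
$$R_i=k[x_i,\ x_i',\ x_j^{\pm1}\ (j\ne i)],\qquad R=\bigcap_iR_i\subset k[T].$$
The ring $R_i$ is the hypersurface $x_ix_i'=x_{i+1}^b(1+y_i)$, which is smooth in
codimension one and hence normal. So it is the localization of $A$ at
$\prod_{j\ne i}x_j$. Thus $U=\bigcup_i\Spec R_i$ is the open subset of $X$ where
at most one $x_i$ vanishes, and $R=\Gamma(U,\sO_U)$. By the residue formula,
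$\omega_U$ is generated by
$$\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.$$

A Laurent polynomial belongs to $R_i$ if and only if, for each $m>0$, its
coefficient of $x_i^{-m}$ is divisible by $(1+y_i)^m$. Divisibility by a
polynomial in $y_i$ can be tested separately on each line parallel to $\xi_i$.
This gives the following lemma.

\begin{lem}\label{segment}
Let $g\in R$ and $u\in\Supp g$. Then there are real numbers $s,s'\ge0$ with
$s+s'\ge-u_i$ such that $u-s\xi_i$ and $u+s'\xi_i$ belong to $\Supp g$.
\end{lem}

\begin{lem}\label{lc}
Suppose that $k$ is algebraically closed of characteristic zero. Let $S$ be the
sum of the prime divisors contained in $X\setminus U$. Then
$K_X:=\Div\Omega=-S$, and $(X,S)$ is log canonical. Every divisor over $X$ of log
discrepancy zero for $(X,S)$ has valuation $v_w$ for some nonzero
$w\in\Z^n_{\ge0}$.
\end{lem}

\begin{proof}
A smooth toric compactification of $T$ with its boundary is log canonical, and
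its divisors of log discrepancy zero are the toric ones. Hence $\Omega$ has at
most a simple pole along any divisor over $X$, and it has a pole only along toric
divisors. It is therefore enough to show that $\Omega$ has a pole along each
component $D$ of $S$.

Let $I$ be the set of indices $i$ such that $x_i$ vanishes on $D$. Then
$|I|\ge2$. Suppose that $I$ contains no two consecutive indices. Then $y_i=-1$ on
$D$ for $i\in I$, so the functions $x_j,x_j'$ with $j\notin I$ generate a
subfield of $k(D)$ of transcendence degree at most $n-2|I|$. Adjoining the $x_i'$
with $i\in I$ gives $\dim D\le n-|I|\le n-2$, which is absurd. Hence $I$ contains
consecutive indices $i,i+1$. The relation $x_ix_i'=x_{i-1}^a+x_{i+1}^b$ gives
$i-1\in I$, and by induction every $x_j$ vanishes on $D$.

Consequently, for some $i$, the functions $x_j'$ with $j\ne i$ are algebraically
independent on $D$. Then the form
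$$\frac{dx_i}{x_i}\wedge\bigwedge_{j\ne i}dx_j'
=\frac{1}{x_1\cdots x_n}\,dx_i\wedge
\bigwedge_{j\ne i}\bigl(d(x_{j-1}^a+x_{j+1}^b)-x_j'\,dx_j\bigr)$$
has a pole along $D$. It belongs to $A\cdot\Omega$, so $\Omega$ has a pole along
$D$ as well.
\end{proof}

In characteristic $p>0$, put $q=p^e$. The maps $F^e_*\sO\to\sO$ on a normal
variety correspond to the sections of $(1-q)K$ (see \cite[Section 1.3]{BK}). On
$U$ they are thus the maps
\begin{equation}\label{trace}
f\longmapsto\Tr^e(hf),\qquad h\in R,
\end{equation}
corresponding to $h\,\Omega^{1-q}$. Here $\Tr^e$ sends $cx^u$ to $c^{1/q}x^{u/q}$
if $u\in q\Z^n$, and to zero otherwise.

\section{An obstruction using Newton polytopes}
In this section, we show that a real root of $\chi$ greater than $1$ obstructs
strong $F$-regularity, and we bound the index of a klt boundary from below. Both
results come from one inequality.

\begin{lem}\label{three point}
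Let $g\in R$, and let $w,w'\in\R^n$ satisfy $\tau_i(w)=1$ and $\tau_i(w')=-1$.
Then
$$v_{w+w'+e_i}(g)\ge v_w(g)+v_{w'}(g).$$
\end{lem}

\begin{proof}
Let $u\in\Supp g$ and take $s,s'$ as in Lemma \ref{segment}. Then
\begin{align*}
v_w(g)+v_{w'}(g)&\le\langle u-s\xi_i,w\rangle+\langle u+s'\xi_i,w'\rangle\\
&=\langle u,w+w'\rangle-s-s'\le\langle u,w+w'+e_i\rangle .\qedhere
\end{align*}
\end{proof}

Since $\chi(0)<0<\chi(1)$, the polynomial $\chi$ has a root $\mu\in(0,1)$. It is
positive on $[b,\infty)$. By Descartes' rule of signs, it has either no root
greater than $1$, or exactly two such roots $\lambda_0\le\lambda_1<b$, counted
with multiplicity.

\begin{prop}\label{cycle}
Suppose that $\chi$ has a root greater than $1$, and put
$\alpha=\lambda_1\mu/(\lambda_1+\mu)$ and $\beta=1/(\lambda_1+\mu)$.
\begin{enumerate}
\item There are vectors $z^{(i)}\in\R^n_{>0}$, $i\in\Z/n$, obtained from one
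another by the cyclic shift of coordinates, such that
\begin{gather*}
z^{(i)}=\alpha z^{(i-1)}+\beta z^{(i+1)}+e_i,\\
\tau_i(\alpha z^{(i-1)})=1,\qquad\tau_i(z^{(i)})=0,\qquad
\tau_i(\beta z^{(i+1)})=-1 .
\end{gather*}
\item The valuations $v_{z^{(i)}}$ and $v_\one$ are nonnegative on $R$.
\item In characteristic $p>0$, no map $F^e_*\sO_U\to\sO_U$ sends $x_1\cdots x_n$
to $1$. In particular, $X$ is not strongly $F$-regular.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $j\in\Z$, put
$$\rho_j=\frac{\lambda_1^{-j}}{1-\lambda_1^{-n}}+\frac{\mu^{-j}}{\mu^{-n}-1}>0 .$$
Both $\lambda_1$ and $\mu$ are roots of $\chi$ and of $\beta t^2-t+\alpha$.
Therefore
\begin{equation}\label{rho}
\begin{gathered}
\rho_j=\alpha\rho_{j+1}+\beta\rho_{j-1},\\
a\rho_{j+n-1}-b\rho_{j+1}=\rho_{j+n}-\rho_j=\mu^{-j}-\lambda_1^{-j}.
\end{gathered}
\end{equation}
In particular $\rho_n=\rho_0$. Put
$$z^{(i)}=\frac{1}{\beta(\lambda_1-\mu)}\sum_{j=0}^{n-1}\rho_je_{i+j}.$$
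By \eqref{rho}, the coordinates of $z^{(i)}-\alpha z^{(i-1)}-\beta z^{(i+1)}$
other than the $i$-th vanish. The $i$-th is $1$, because
$$\rho_0-\alpha\rho_1-\beta\rho_{n-1}=\beta(\rho_{-1}-\rho_{n-1})
=\beta(\lambda_1-\mu).$$
The three values of $\tau_i$ follow from the second line of \eqref{rho} with
$j=1,0,-1$, respectively.

(2) Let $g\in R$ be nonzero and put $m=\min_iv_{z^{(i)}}(g)$. Lemma
\ref{three point} gives $m\ge(\alpha+\beta)m$. Since
$1-\alpha-\beta=\beta(\lambda_1-1)(1-\mu)>0$, we get $m\ge0$. The sum of the
$z^{(i)}$ is a positive multiple of $\one$, so $v_\one(g)\ge0$.

(3) For $h\in R$, every monomial of $hx_1\cdots x_n$ has positive total degree by
(2). Hence $\Tr^e(hx_1\cdots x_n)\ne1$, and we conclude by \eqref{trace}.
\end{proof}

When $\chi$ nearly has a double root, Lemma \ref{three point} can still be applied
many times in succession.

\begin{thm}\label{index}
Let $(n,a,b)=(3,c^2+1,2c)$ with $c\ge6$, and put $N=\lfloor c/2\rfloor$.
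\begin{enumerate}
\item Suppose that $k$ is algebraically closed of characteristic zero. If
$(X,\Delta)$ is klt and $r(K_X+\Delta)$ is Cartier, then $r\ge\frac16(c/2)^N$.
\item Suppose that $k$ has characteristic $p>0$. If a map $F^e_*\sO_X\to\sO_X$
sends $x_1x_2x_3$ to $1$, then $p^e\ge\frac12(c/2)^N$.
\end{enumerate}
\end{thm}

\begin{proof}
We first estimate the degrees of monomials in $R$.

\begin{cl}
If $h\in R$ is nonzero and $(x_1x_2x_3)^rh\in A$, then
$v_\one(h)\ge-6r(2/c)^N$.
\end{cl}

\begin{proof}[Proof of Claim]
Put $z^{(i)}(s)=be_{i-1}+se_i+ae_{i+1}$ and $m(s)=\min_iv_{z^{(i)}(s)}(h)$.
Suppose that $|s-ac|\le c^2$. Then $s-3\ge\frac56c^3$ and $s^2-ab\ge s(s-3)$, and
the numbers
$$P=bs-a^2=-\tau_i(z^{(i+1)}(s)),\qquad Q=as-b^2=\tau_i(z^{(i-1)}(s))$$
are positive. Comparing coordinates, we find
$$\frac{z^{(i-1)}(s)}{Q}+\frac{z^{(i+1)}(s)}{P}+e_i
=\frac{s^2-ab}{PQ}\,z^{(i)}(s'),\qquad s'=\frac{PQ+aP+bQ}{s^2-ab}.$$
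By Lemma \ref{three point},
$$m(s')\ge\frac{P+Q}{s^2-ab}\,m(s),\qquad\text{where}\quad
0<\frac{P+Q}{s^2-ab}\le\frac{a+b}{s-3}\le\frac2c .$$
Moreover,
$$s-s'=\frac{sB-(a^2b^2-a^3-b^3)}{s^2-ab},\qquad B=(s-ac)^2+a^2+2c^3-6c .$$
Here $a^2\le B\le3c^4$, $s\ge b^2$ and $a^2b^2\ge a^3+b^3$. It follows that
$0\le s-s'\le4c$.

Start with $s_0=ac+c^2$ and put $s_{j+1}=s_j'$. Then $|s_j-ac|\le c^2$ for
$j\le N$. The values of $v_{z^{(i)}(s_0)}$ on $x_i',x_{i+1}',x_{i-1}'$ are
$ab-s_0$, $b^2-a$ and $a^2-b$, which are positive. So this valuation is
nonnegative on $A$, and $m(s_0)\ge-r(s_0+a+b)$. Since
$\sum_iz^{(i)}(s)=(s+a+b)\one$, we obtain
$$(s_N+a+b)\,v_\one(h)\ge3m(s_N)\ge-3r(2/c)^N(s_0+a+b).$$
The claim follows from $s_0\le2s_N$.
\end{proof}

(1) The divisorial valuation $v_\one$ has a center on $X$. Choose a global
section $h$ of $\sO_X(-r(K_X+\Delta))=\sO_X(rS-r\Delta)$ which generates this
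sheaf at the center. Then $h\in R$ and $(x_1x_2x_3)^rh\in A$. The log discrepancy
of $v_\one$ for $(X,\Delta)$ is $-v_\one(h)/r$. It is positive, so
$v_\one(h)\le-1$, and the claim applies.

(2) The map corresponds to a section $h\,\Omega^{1-q}$ of $(1-q)K_X$ with
$h\in R$. Since $x_1x_2x_3\,\Omega$ is a section of $K_X$, we have
$(x_1x_2x_3)^{q-1}h\in A$. The equality $\Tr^e(hx_1x_2x_3)=1$ gives
$-\one\in\Supp h$. So $v_\one(h)\le-3$, and the claim applies with $r=q-1$.
\end{proof}

\section{A valuation-theoretic proof of the converse}
In this section, we construct a klt boundary when $\chi$ has no root greater than
$1$, and we decide when $R$ is finitely generated. The field $k$ is algebraically
closed, of arbitrary characteristic until Theorem \ref{main}.

Let $\Sigma=\{w\in\R^n_{\ge0}:|w|=1\}$. We consider semivaluations
$v:k[T]\to\R\cup\{\infty\}$ which are trivial on $k^\times$, and we put
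$w(v)=(v(x_1),\dots,v(x_n))$. For a subalgebra $B\subseteq R$ containing the
$x_i$, let
$$H(B)=\{v : v\ge0\text{ on }B,\ w(v)\in\Sigma\},\qquad H=H(R).$$
These sets are compact for pointwise convergence, being closed in a product of
intervals $[-C_g,\infty]$ indexed by $g\in k[T]$. We regard a linear form on
$\R^n$ as a function on $H$ through $w(v)$, so that $\tau_i(v)=v(y_i)$.

The following is our local maximum principle.

\begin{lem}[\textup{cf.~\cite{Ro}}]\label{rossi}
Let $\{O_j\}$ be a finite open cover of $\Sigma$ and let $g_j\in k[T]$. Suppose
that
\begin{enumerate}
\item[(a)] $g_j\in R_i$ whenever $e_i\in O_j$,
\item[(b)] $v(g_j-g_l)>0$ whenever $v\in H$ and
$w(v)\in\overline{O_j}\cap\overline{O_l}$.
\end{enumerate}
Then $v(g_j)\ge0$ whenever $v\in H$ and $w(v)\in O_j$.
\end{lem}

\begin{proof}
The set $H$ is the filtered intersection of the $H(B)$ with $B$ finitely
generated, and the failure of (b) is a closed condition. By compactness, (b)
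holds with $H(B)$ in place of $H$ for some such $B$.

Take a projective birational toric morphism $W\to\mathbb A^n$ whose fan is so fine
that the intersection of each cone with $\Sigma$ lies in some $O_j$. Let $Y$ be
the normalization of the closure of $T$ in
$\Spec B\times W\times\prod_j\mathbb P^1$, where the maps to $\mathbb P^1$ are the
$g_j$. Then $\pi:Y\to\Spec B$ is projective and is an isomorphism over $T$. Let
$Y_j\subseteq Y$ be the inverse image of the open toric subset of $W$ given by
the cones whose intersection with $\Sigma$ lies in $O_j$. The $Y_j$ cover $Y$.
Every $v\in H(B)$ has a center on $Y$, and if this center is in $Y_j$, then
$w(v)\in O_j$.

The function $g_j-g_l$ is regular on $Y_j\cap Y_l$. Indeed, it is regular on $T$,
and (b) applies to a multiple of $\ord_D$ for each prime divisor $D$ of
$(Y_j\cap Y_l)\setminus T$. Therefore the divisors $g_j^*(\infty)|_{Y_j}$ glue to
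an effective Cartier divisor $M$ supported on $Y\setminus T$. Near $M$, its local
equations are the $1/g_j$, and the transition functions
$g_j/g_l=1+(g_j-g_l)/g_l$ restrict to $1$ on $M$. Thus $\sO_Y(M)|_M$ is trivial,
and $M$ is $\pi$-nef. If $v\in H$ has its center in $Y_j$, then
$$v(M)=\max\{0,-v(g_j)\}.$$
By (b), it suffices to prove that $v(M)=0$ for all $v\in H$.

Since $\mathrm{Pic}\,T=0$, there is a $\pi$-ample divisor $-\Gamma$ supported on
$Y\setminus T$. Adding a multiple of $\Div(x_1\cdots x_n)$ to $\Gamma$, we may
assume that $\Gamma\ge0$. Suppose that $v(M)>0$, and choose $m$ with
$mv(M)>v(\Gamma)$. The divisor $mM-\Gamma$ is $\pi$-ample over an affine base, so
some positive multiple of it has a section $h$ which generates it at the center
of $v$. Then $h\in k[T]$, the poles of $h$ lie in $M$, and $v(h)<0$.

Let $\nu$ be the valuation of a minimal prime of $x_iR_i$, normalized by
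$\nu(x_i)=1$. Then $\nu\in H$ and $w(\nu)=e_i$. Condition (a) gives $\nu(M)=0$, so
$\nu(h)\ge0$. As $R_i$ is normal and $R_i[1/x_i]=k[T]$, we get $h\in R_i$ for
every $i$. Hence $h\in R$, which contradicts $v(h)<0$.
\end{proof}

For a real number $\lambda>1$, define linear forms
$$\sigma_i=\sigma_i^\lambda=\sum_{s\ge1}\lambda^{-s}\tau_{i-s}.$$
They satisfy
\begin{equation}\label{shift}
\lambda\sigma_{i+1}=\sigma_i+\tau_i,\qquad
\sum_i\sigma_i(w)=\frac{a-b}{\lambda-1}\,|w| .
\end{equation}
Summing the geometric series gives
\begin{equation}\label{sigma}
\sigma_i(w)=-\kappa w_i-\frac{\kappa}{\lambda}w_{i-1}
+d\sum_{j=2}^{n-1}\lambda^{1-j}w_{i-j},
\end{equation}
where
$$\kappa=\frac{b\lambda^{-1}-a\lambda^{1-n}}{1-\lambda^{-n}}
=1-\frac{\chi(\lambda)}{\lambda^n-1},\qquad
d=\frac{a-b\lambda^{-2}}{1-\lambda^{-n}}>0 .$$
We call $\lambda$ \textit{admissible} if $\chi>0$ on $(1,\lambda]$ and
$a^2>b^2\lambda^{n-4}$. The admissible numbers form an open interval with left
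endpoint $1$, and $\kappa<1$ on it.

\begin{lem}\label{linear}
\begin{enumerate}
\item If $1<\lambda\le b$ and $\chi>0$ on $(1,\lambda]$, then $\lambda$ is
admissible.
\item Let $\lambda$ be admissible, and let $w\in\R^n_{\ge0}$ be nonzero with
$\tau_i(w)=0$ and $\sigma_i(w)\le0$. Then $\sigma_l(w)>0$ for all $l\ne i,i+1$. In
particular, $\tau_{i-1}(w)<0<\tau_{i+1}(w)$ and $w_i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for $n\le4$. Suppose that $n\ge5$ and $\lambda$ is not
admissible. Then $a=bt^{n/2-2}$ for some $t\in(1,\lambda]$. Since $b\ge3$, we have
$a\le b^{n/2-1}\le(b-1)^{n-2}$, so $\chi(b-1)<0$. Hence $t<b-1$, and
$$\chi(t)=(t^{n/2}-1)\bigl(1-(b-t)t^{n/2-1}\bigr)<0,$$
a contradiction.

(2) By \eqref{shift}, $\sigma_{i+1}(w)\le0$. If $n=3$, the first assertion follows
from $\sum_l\sigma_l(w)>0$. If $n\ge4$, we can write $l=m+j$ with
$m\in\{i,i+1\}$ and $2\le j\le n-2$. Consider the form
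$\sigma_m+\lambda^{j-n/2}\sigma_l$. By \eqref{sigma}, its coefficients of
$w_m,w_{m-1},w_l,w_{l-1}$ are positive multiples of
$$d\lambda^{1-n/2}-\kappa
=\frac{a\lambda^{1-n/2}-b\lambda^{-1}}{1-\lambda^{-n/2}}>0,$$
and its other coefficients are positive. Hence $\sigma_l(w)>0$. The last
assertions follow from \eqref{shift} and from $\tau_{i+1}(w)\le aw_i$.
\end{proof}

Put $\delta_i(v)=\max\{0,v(1+y_i)\}$. This is a continuous function
$H\to[0,\infty]$. It vanishes where $\tau_i\ne0$, and also at every monomial
valuation. The next proposition is the main step.

\begin{prop}\label{shrink}
Let $\lambda$ be admissible, $v\in H$ and $w=w(v)$. Then one of the following
holds.
\begin{enumerate}
\item[(i)] $\sigma_l(w)\ge0$ for all $l$.
\item[(ii)] There are an index $i$ and a real number $0<\delta\le\delta_i(v)$ such
that $w'=w-\delta e_i$ satisfies $w'\in\R^n_{\ge0}$,
$\sigma_i(w')=\sigma_{i+1}(w')=0$ and $\sigma_l(w')\ge0$ for all $l$.
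\end{enumerate}
\end{prop}

\begin{proof}
Fix $\varepsilon_0\in(0,1)$. For admissible $\lambda$, put
$$\gamma=(1-\varepsilon_0)\max\{\kappa,0\}+\varepsilon_0,\qquad
h_i=\sigma_i+\gamma\delta_i+\frac{\gamma}{\lambda}\delta_{i-1}.$$
Then $\max\{\kappa,0\}<\gamma<1$, and $h_i$ is continuous in $(\lambda,v)$ with
values in $\R\cup\{\infty\}$.

\begin{cl}
For every admissible $\lambda$, all the $h_i$ are positive on $H$.
\end{cl}

\begin{proof}[Proof of Claim]
For $\lambda$ close to $1$ we have $\kappa<0$, and the claim follows from
\eqref{sigma}. If it fails for some admissible value, then by compactness it
fails for a smallest one. We fix that value of $\lambda$. Then every $h_l$ is
nonnegative on $H$, and some $h_l$ has a zero.

\smallskip
\textit{Case 1: there are $i$ and $v_0\in H$ with $h_i(v_0)=\tau_i(v_0)=0$.}
Since $\sigma_i(v_0)\le0$, Lemma \ref{linear} (2) gives $\delta_{i-1}(v_0)=0$ and
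$v_0(x_i)>0$. By the same lemma, applied to $i-1$ and to $i+1$, the form $\tau_i$
has no zero on the compact subsets
$$\{\tau_{i-1}=0,\ \sigma_i\le0\},\qquad\{\tau_{i+1}=0,\ \sigma_{i+1}\le0\}$$
of $\Sigma$. Choose $0<\theta<1$ with $|\tau_i|>2\theta$ on both, and put
$$C=\{v\in H:\theta\le|\tau_i(v)|\le2\theta\}.$$
On $C$ we have $\delta_i=0$. If $\sigma_i<0$ at a point of $C$, then $h_i\ge0$
forces $\delta_{i-1}>0$ and hence $\tau_{i-1}=0$, contrary to the choice of
$\theta$. So $\sigma_i\ge0$ on $C$, and similarly $\sigma_{i+1}\ge0$ on $C$.

Put $\eta=(1-\gamma)/2$, choose
$0<\varepsilon<\min\{\eta\theta,\gamma-\kappa\}$, and define $u\in\R^n$ and a
function $G$ on $H$ by
\begin{gather*}
\langle u,w\rangle=\sigma_i(w)+\eta\tau_i(w)-\varepsilon w_i,\\
G(v)=\langle u,w(v)\rangle+\gamma\,v(1+y_i).
\end{gather*}
On $C$ we have $v(1+y_i)=\min\{0,\tau_i\}$. By \eqref{shift},
$$G=\begin{cases}
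\sigma_i+\eta|\tau_i|-\varepsilon w_i&\text{if }\tau_i>0,\\
\lambda\sigma_{i+1}+\eta|\tau_i|-\varepsilon w_i&\text{if }\tau_i<0.
\end{cases}$$
Thus $G\ge\eta\theta-\varepsilon>0$ on $C$, whereas
$G(v_0)=-\varepsilon v_0(x_i)<0$. By \eqref{sigma}, we also have $u_i>-\gamma$,
and $u_l>0$ for $l\ne i-1,i,i+1$.

These strict inequalities persist if $(u,\gamma)$ is replaced by a nearby
rational point. Clearing denominators, we obtain a Laurent polynomial
$g=x^{mu}(1+y_i)^{m\gamma}$ such that $v(g)>0$ on $C$, $v_0(g)<0$, and $g\in R_l$
for $l\ne i\pm1$. Take
$$O_1=\{|\tau_i|<2\theta\},\quad O_2=\{|\tau_i|>\theta\},\quad g_1=g,\quad g_2=0.$$
Since $e_{i\pm1}\notin O_1$, Lemma \ref{rossi} gives $v_0(g)\ge0$, a
contradiction.

\smallskip
\textit{Case 2: Case 1 does not occur.}
Choose $i$ and $v_0$ with $h_i(v_0)=0$. The form $\tau_i$ does not vanish on the
zero set of $h_i$. Neither does $\tau_{i-1}$: at a common zero of $h_i$ and
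$\tau_{i-1}$, Lemma \ref{linear} (2) gives $\delta_{i-2}=\delta_i=0$, so
$h_{i-1}=\lambda h_i=0$, which is Case 1.

Put $\tau=\min\{|\tau_{i-1}|,|\tau_i|\}$, and choose $\theta>0$ with
$\tau>2\theta$ on the zero set of $h_i$. Then $\sigma_i(v_0)=0$, and
$\sigma_i=h_i>0$ on the compact set $C=\{v\in H:\theta\le\tau(v)\le2\theta\}$. By
\eqref{sigma}, $v_0(x_{i-1}x_i)>0$. For small $\varepsilon>0$, the form
$\sigma_i-\varepsilon(w_{i-1}+w_i)$ is therefore positive on $C$ and negative at
$v_0$, and its coefficient of $w_l$ is positive for $l\ne i-1,i$. Rational
approximation gives a monomial $g$ such that $v(g)>0$ on $C$, $v_0(g)<0$, and
$g\in R_l$ for $l\ne i-1,i$. Take
$$O_1=\{\tau>\theta\},\quad O_2=\{\tau<2\theta\},\quad g_1=g,\quad g_2=0.$$
Since $e_{i-1},e_i\notin O_1$, this again contradicts Lemma \ref{rossi}.
\end{proof}

Now suppose that (i) fails, say $\sigma_l(w)<0$. Then $\kappa>0$ by
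\eqref{sigma}. By the claim, $\delta_i(v)>0$ for some $i\in\{l-1,l\}$. Hence
$\tau_i(w)=0$ and $\sigma_i(w)<0$, and Lemma \ref{linear} (2) gives
$\delta_{i-1}(v)=0$. The claim reads $\sigma_i(w)+\gamma\delta_i(v)>0$. Letting
$\varepsilon_0\to0$, we get
$$\delta:=-\sigma_i(w)/\kappa\le\delta_i(v).$$
The forms $\tau_i$, $\sigma_i$ and $\sigma_{i+1}$ vanish at $w'=w-\delta e_i$. The
last assertion of Lemma \ref{linear} (2) shows that $\sigma_i(w-w_ie_i)\ge0$, that
is, $\delta\le w_i$. So $w'\in\R^n_{\ge0}$. The same lemma then gives
$\sigma_l(w')\ge0$ for all $l$.
\end{proof}

Once $\lambda$ exceeds $b$, an explicit iteration converges on $H$.

\begin{prop}\label{no root}
If $\chi$ has no root greater than $1$, then $H$ contains no monomial valuation.
\end{prop}

\begin{proof}
By Lemma \ref{linear} (1), $b$ is admissible, so we can fix an admissible
$\lambda>b$. Put $\Phi_l(f)=1+y_lf^b$. For integers $0\le l\le j$, define Laurent
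polynomials by
$$f_{j,j}=1,\qquad f_{l,j}=\Phi_l(f_{l+1,j}),\qquad g_j=f_{0,j}/x_0 .$$
Each $y_l$ has total degree $a-b>0$, so the monomial $1/x_0$ occurs in $g_j$.

We first show that $g_j\in R_i$ if $j\not\equiv i\pmod n$. More precisely, we
prove $f_{l,j}/x_l\in R_i$ by descending induction on $l$. The case $l=j$ is
clear. For $l<j$ we have
$$f_{l,j}=1+x_{l-1}^a\,(f_{l+1,j}/x_{l+1})^b\in R_i,$$
which settles the case $l\not\equiv i$. If $l\equiv i$, then
$f_{l+1,j}\equiv1\pmod{x_iR_i}$, by the same formula or because $l+1=j$. Hence
$f_{l,j}\equiv1+y_i\equiv0\pmod{x_iR_i}$.

Next fix $v\in H$ and put $w=w(v)$. Take $w',\delta$ and $i$ from Proposition
\ref{shrink}, with $w'=w$ and $\delta=0$ in case (i). Put
$$D_l=\{f\in k[T]:v(f)\ge-\sigma_l(w')\},$$
except that in case (ii) we use the smaller sets
$$D_i=\{f:v(f)\ge\delta\},\qquad D_{i+1}=\{f:v(f-1)\ge\delta\}.$$
Note that $1\in D_l$ if $\tau_l(w)\ne0$.

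We check that $\Phi_l(D_{l+1})\subseteq D_l$. We have $\tau_l(w)=\tau_l(w')$,
except that in case (ii)
$$\tau_{i-1}(w)=\tau_{i-1}(w')-b\delta,\qquad
\tau_{i+1}(w)=\tau_{i+1}(w')+a\delta.$$
The loss $b\delta$ is compensated by the definition of $D_i$. So for
$f\in D_{l+1}$,
$$v(y_lf^b)\ge\tau_l(w')-b\sigma_{l+1}(w')
=-\sigma_l(w')+(\lambda-b)\sigma_{l+1}(w')\ge-\sigma_l(w'),$$
with an extra gain of $a\delta$ when $l\equiv i+1$. This proves the inclusion
except for $l\equiv i$ in case (ii). There it follows from
$$\Phi_i(f)=(1+y_i)+y_i(f^b-1),$$
since $v(1+y_i)\ge\delta$ and $v(y_i)=0$.

For $f,f'\in D_{l+1}$, we have
$$v(\Phi_l(f)-\Phi_l(f'))\ge v(f-f')+\tau_l(w)-(b-1)\sigma_{l+1}(w').$$
By \eqref{shift} and $|w'|\le1$, the total gain over $n$ consecutive values of $l$
is at least
$$\varepsilon_1=\frac{(a-b)(\lambda-b)}{\lambda-1}>0.$$
Suppose that $j,j'\ge mn$ and that $\tau_j(w)$ and $\tau_{j'}(w)$ are nonzero.
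Then $f_{mn,j}$ and $f_{mn,j'}$ belong to $D_0$, and
$\sigma_0(w')\le(a-b)/(\lambda-1)$. Therefore
$$v(g_j-g_{j'})\ge m\varepsilon_1-\frac{a-b}{\lambda-1}-1 .$$
The right-hand side does not depend on $v$, and we fix $m$ so that it is positive.

Since $\sum_l\tau_l=a-b\ge1$ on $\Sigma$, the sets $O_j=\{\tau_j>1/(2n)\}$ with
$mn\le j<mn+n$ cover $\Sigma$. If $e_i\in O_j$, then $j\not\equiv i$. Thus Lemma
\ref{rossi} applies to the $g_j$. If $v_w\in H$ and $w\in O_j$, it gives
$0\le v_w(g_j)\le-w_0$, so $w_0=0$. By cyclic symmetry all coordinates of $w$
vanish, which is impossible.
\end{proof}

If $\chi$ has a root greater than $1$, Proposition \ref{shrink} still applies up
to the smallest such root.

\begin{prop}\label{not fg}
If $\chi$ has a root greater than $1$, then $R$ is not a finitely generated
$k$-algebra.
\end{prop}

\begin{proof}
We use the notation of Proposition \ref{cycle}. Put
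$s(\lambda)=\sigma_i^\lambda(z^{(i)})$, which is independent of $i$. By
\eqref{shift},
$$\sigma_0^\lambda(z^{(-1)})=s(\lambda)/\lambda,\qquad
\sigma_0^\lambda(z^{(1)})=\lambda s(\lambda)+1/\beta .$$
Applying $\sigma_0^\lambda$ to $z^{(0)}=\alpha z^{(-1)}+\beta z^{(1)}+e_0$, we get
$$-\frac{\beta}{\lambda}(\lambda-\lambda_1)(\lambda-\mu)\,s(\lambda)
=1-\kappa=\frac{\chi(\lambda)}{\lambda^n-1}.$$
Since $\chi$ is divisible by $(t-\lambda_0)(t-\lambda_1)(t-\mu)$ and $s$ is
continuous, $s(\lambda_0)=0$. This includes the case $\lambda_0=\lambda_1$. Thus
the nonzero form $\sigma_0^{\lambda_0}$ vanishes at $z^{(-1)}$ and $z^{(0)}$.

Suppose that $R$ has a finite set of generators. Let $C$ be the closed polyhedral
cone spanned by their exponents. Its dual cone $C^\vee$ is the set of $w$ such
that $v_w\ge0$ on $R$. It is contained in $\R^n_{\ge0}$ and contains the
$z^{(i)}$. Every $\lambda\in(1,\lambda_0)$ is admissible by Lemma \ref{linear}
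(1). Since case (ii) of Proposition \ref{shrink} does not occur for monomial
valuations, $\sigma_0^\lambda\ge0$ on $C^\vee$ for these $\lambda$. In the limit,
$\sigma_0^{\lambda_0}\in C^{\vee\vee}=C$. It follows that some generator $g$ has a
nonzero exponent orthogonal to $z^{(-1)}$ and $z^{(0)}$.

Let $u\in\Supp g$ be orthogonal to $z^{(i-1)}$ and $z^{(i)}$. Then
$-u_i=\langle u,\beta z^{(i+1)}\rangle\ge0$. If $u+t\xi_i\in\Supp g$, then pairing
with $\alpha z^{(i-1)}$ and $\beta z^{(i+1)}$ gives $0\le t\le-u_i$. Lemma
\ref{segment} now shows that $u'=u-u_i\xi_i$ belongs to $\Supp g$. It is
orthogonal to $z^{(i)}$ and $z^{(i+1)}$, and it is nonzero if $u$ is, because
$u\mapsto u'$ is an invertible linear map.

We can therefore repeat this step indefinitely, with $i=0,1,2,\dots$. Each step
raises the total degree by $-u_i(a-b)\ge0$. As $\Supp g$ is finite, $u_i=0$ at
all sufficiently late steps. From then on the exponent does not change, so all of
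its coordinates are zero. This is a contradiction.
\end{proof}

\begin{thm}\label{main}
Suppose that $k$ has characteristic zero. Then $(X,S)$ is log canonical, and the
following conditions are equivalent.
\begin{enumerate}
\item $\chi(t)=t^n-bt^{n-1}+at-1$ has no real root greater than $1$.
\item $X$ is of klt type.
\item $X$ is of strongly $F$-regular type.
\item $X$ is of dense strongly $F$-regular type.
\item $\bigoplus_{m\ge0}\Gamma(X,\sO_X(-mK_X))$ is finitely generated.
\item $R$ is finitely generated.
\end{enumerate}
They hold if $(n,a,b)=(3,c^2+1,2c)$ with $c\ge2$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lc}. Assume (1). By Proposition \ref{no root},
for each $w\in\Sigma$ some element of $R$ has negative value under $v_w$. This is
an open condition on $w$, so finitely many elements suffice. A general linear
combination $g$ of them satisfies $v_w(g)<0$ for all $w\in\Sigma$.

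For a small rational number $\varepsilon>0$, put $\Delta=S+\varepsilon\Div g$. The
poles of $g$ lie in $S$, so $\Delta$ is effective, and
$K_X+\Delta=\varepsilon\Div g$ is $\Q$-Cartier. Let $E$ be a divisor over $X$ with
log discrepancy $a_E$ for $(X,S)$. Its log discrepancy for $(X,\Delta)$ is
$a_E-\varepsilon\ord_E(g)$. By Lemma \ref{lc}, $a_E\ge0$, and $\ord_E(g)<0$ if
$a_E=0$. Only finitely many divisors on a fixed log resolution have to be tested,
so $(X,\Delta)$ is klt for small $\varepsilon$. This proves (2).

By Theorem \ref{known}, (2) implies (3) and (5). Clearly (3) implies (4). The ring
$R=\bigcup_m\Gamma(X,\sO_X(mS))$ is a homomorphic image of the algebra in (5), so
(5) implies (6). By Proposition \ref{not fg}, (6) implies (1). Finally, the open
immersion $U\subset X$ spreads out, so a general closed fiber of a model of $X$
contains the corresponding variety $U$ over the residue field. By Proposition
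\ref{cycle} (3), condition (4) implies (1).

For the last assertion, $\chi(t)=t(t-c)^2+t-1$ is positive for $t>1$.
\end{proof}

\begin{rem}
When $\chi$ has a root greater than $1$, strong $F$-regularity fails in every
positive characteristic, and finite generation of $R$ fails in every
characteristic. When it has none, we obtain strong $F$-regularity only for large
$p$, and we do not know whether it holds for all $p$. The obstruction of
Proposition \ref{cycle} survives reduction modulo $p$ because it depends only on
exponents. We do not know whether every singularity which is not of klt type has
an obstruction that survives reduction; this is what the problem of Hara and
Watanabe requires in general.
\end{rem}

\end{document}
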